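\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\def\mn{\medskip\noindent}
\def\ep{\epsilon}
\def\bP{\mathbf P}
\def\bE{\mathbf E}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{A Short Proof of Exponential Persistence in the Threshold Contact Process Approximation of Random Boolean Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chatterjee and Durrett approximated the activity in a random Boolean network by a threshold contact process with parameter $q$ on a random graph with $n$ vertices, each having $r$ inputs. They proved that the process keeps its natural density for a time exponential in $n$ if $q(r-1)>1$, and for a stretched exponential time if $qr>1$. Mountford and Valesin later obtained exponential time for all $qr>1$. We give a short, self-contained proof of these results. The idea is to measure a configuration of the dual process by the volume of a ball of fixed radius around it, rather than by its cardinality. The isoperimetric constant then rises from $r-1$ to nearly $r$, and a calculation involving a single time step is enough.
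\end{abstract}

\section{Introduction}

In the model of gene regulation proposed by Kauffman (1969), each of $n$ genes is on or off, and updates its state by applying a random Boolean function to the states of $r$ other genes. If the entries of these functions are independent and equal to 1 with probability $p$, then two different entries disagree with probability $q=2p(1-p)$. Derrida and Pomeau (1986) predicted that changes of state die out quickly when $qr<1$ and go on for a very long time when $qr>1$. To study this prediction, Chatterjee and Durrett (2011) kept the network fixed but let a change in the inputs of a gene be passed on with probability $q$, independently each time. The result is the following process.

Fix an integer $r\ge2$ and $q\in(0,1]$, and let $V_n=\{1,\dots,n\}$ with $n>r$. Independently for each $x\in V_n$, choose distinct \emph{inputs} $y_1(x),\dots,y_r(x)$ uniformly from $V_n\setminus\{x\}$. Drawing an edge to each vertex from each of its inputs gives a directed graph $G_n$. The \emph{threshold contact process} $\xi_t\subset V_n$, $t=0,1,\dots$, starts from $\xi_0=V_n$. Given the graph and the past, the vertices that have an input in $\xi_t$ are put in $\xi_{t+1}$ independently with probability $q$, and all other vertices are left out. We write $P_G,E_G$ for probability and expectation given $G_n$, and $\bP,\bE$ when the graph is averaged over as well.

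The density of the process is governed by the branching process with offspring generating function $f(u)=1-q+qu^r$. Let $\theta$ be the smallest fixed point of $f$ in $[0,1]$, so that $\rho=1-\theta$ is the survival probability, and let $f_s$ be the $s$-fold iterate of $f$. When $qr>1$, convexity gives $\theta<1$, $f(u)>u$ on $[0,\theta)$ and $f(u)<u$ on $(\theta,1)$. Since $f$ is increasing, it follows that
\begin{equation}\label{iterate}
\lim_{s\to\infty}f_s(u)=\theta\qquad\text{for all }u\in[0,1).
\end{equation}

Theorem 1 of Chatterjee and Durrett (2011) says that if $q(r-1)>1$, then for each $\delta>0$ there is a $C>0$ with
$$
\inf_{t\le \exp(Cn)}\bP\left(|\xi_t|/n\ge\rho-2\delta\right)\to1 .
$$
Their Theorem 3 assumes only $qr>1$, but has $\exp(Cn^B)$ with $B<1/8$ in place of $\exp(Cn)$. Mountford and Valesin (2013) reached exponential times for all $qr>1$. Chatterjee (2013) considered graphs with variable degrees and $q<1/2$, and gave a version with the infimum over time inside the probability. We prove the result in that stronger form, which contains both theorems of Chatterjee and Durrett.

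\begin{theorem}\label{persist}
If $qr>1$, then for every $\delta>0$ there is a $C(\delta)>0$ such that
$$
\lim_{n\to\infty}\bP\left(\min_{t\le\exp(C(\delta)n)}\frac{|\xi_t|}{n}\ge\rho-\delta\right)=1 .
$$
\end{theorem}

Like the earlier proofs, ours goes through the dual process. For $U\subset V_n$, let $U^*=\{y_i(x):x\in U,\ 1\le i\le r\}$. Let $\omega_t(x)$, $t\ge0$, $x\in V_n$, be independent Bernoulli($q$) variables, independent of $G_n$, and define
$$
\hat\xi^A_0=A,\qquad \hat\xi^A_{t+1}=\{x\in\hat\xi^A_t:\omega_t(x)=1\}^* .
$$
Given $G_n$ this is a Markov chain in which $\emptyset$ is absorbing, and $\hat\xi^A_t=\bigcup_{x\in A}\hat\xi_t^{\{x\}}$. The duality relation (see Griffeath (1979) for the general theory) is
\begin{equation}\label{duality}
P_G(\xi_t\cap A=\emptyset)=P_G(\hat\xi^A_t=\emptyset).
\end{equation}
To check it, fix $t$ and use the coins $\omega_{t-j}$ to build $\xi_j$ from $\xi_{j-1}$, for $1\le j\le t$. Then each of the two events fails exactly when there are $x_0\in A$ and $x_1,\dots,x_t$ such that $\omega_k(x_k)=1$ and $x_{k+1}$ is an input of $x_k$ for all $k<t$.

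The condition $q(r-1)>1$ of Chatterjee and Durrett comes from their isoperimetric inequality $|U^*|\ge(r-1-\eta)|U|$ for small sets $U$, and they sketch an argument that $r-1$ cannot be improved. We use instead the inequality for $U\cup U^*$, where the constant is $r$.

\begin{theorem}\label{isoper}
For every $\lambda\in(1,r)$ there is an $\ep>0$ such that the event
$$
\Gamma_n=\left\{|U\cup U^*|\ge\lambda|U|\text{ for all }U\subset V_n\text{ with }|U|\le\ep n\right\}
$$
has probability tending to $1$ as $n\to\infty$.
\end{theorem}

This is the familiar vertex expansion of small sets in random graphs; compare Section 4.6 of Hoory, Linial, and Wigderson (2006). Its advantage is that it can be iterated with no further loss. Define the balls around $A$ by
$$
B_0(A)=A,\qquad B_{k+1}(A)=B_k(A)\cup B_k(A)^*,
$$
fix a radius $g$, and put $\Phi(A)=|B_g(A)|$. Since $B_{g+1}(A)=A\cup B_g(A^*)$, Theorem \ref{isoper} will give, for small $A$,
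$$
\Phi(A^*)\ \ge\ \lambda\Phi(A)-|A|\ \ge\ (\lambda-\lambda^{-g})\Phi(A).
$$
For $g=0$ this is the inequality of Chatterjee and Durrett. For large $g$ the term $|A|$ is negligible, and $\Phi(\hat\xi^A_t)$ drifts upward in every step as soon as $qr>1$.

From this drift we obtain one bound on all the moments of the fraction of vacant vertices, \eqref{moments} below. A moment of order proportional to $n$ gives Theorem \ref{persist}. The second moment gives the theorem of Mountford and Valesin (2013), in which the bound is two-sided and the exponential rate does not depend on the accuracy.

\begin{theorem}\label{twosided}
If $qr>1$, then there is a $c>0$ such that $|\xi_{t_n}|/n\to\rho$ in $L^2(\bP)$ for every sequence of integers $t_n\to\infty$ with $t_n\le e^{cn}$.
\end{theorem}

What is new here is the proof, not the statements. The closest earlier argument is that of Mountford and Valesin, to whom we owe the idea of looking a fixed number $g$ of generations ahead. They mark the collisions in a forest of depth $g$ above $A$, bound the number of marks simultaneously for all $A$ in a range of sizes, and follow the dual through the marked forest using binomial large deviations in each generation. They then connect this to the branching process at the intermediate size $(\log n)^2$. Lemma \ref{survival} below takes the place of the marking and of the analysis over several generations. Because it holds for sets of every size, no intermediate scale is needed.

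The use of the dual, of a union bound for expansion, and of the local comparison with a branching process all follow Chatterjee and Durrett. Growth of small sets is also behind the results of Mourrat and Valesin (2016) and Lalley and Su (2017) for the contact process on random regular graphs. Exponentiating a function with positive drift is a standard device; Gao, He, and Jiang (2026) use it for a continuous time threshold contact process on locally sparse cubic graphs. No result from any of these papers is used below.

\section{Proof of Theorem \ref{persist}}

The expansion property comes first.

\begin{proof}[Proof of Theorem \ref{isoper}]
Take $\ep>0$ with $(2e)^r(r\ep)^{r-\lambda}\le1/2$; in particular $r\ep<1$. Let $1\le m\le\ep n$ and $\ell=\lfloor\lambda m\rfloor$, so that $m\le\ell\le rm<n$. If a set $U$ of size $m$ violates the inequality, then $U\cup U^*$ lies in a set $S$ of size $\ell$. There are at most $\binom n\ell2^\ell\le(2en/\ell)^\ell$ choices for the pair $U\subset S$. For a given pair, the vertices of $U$ independently have all their inputs in $S$ with probability $\binom{\ell-1}{r}/\binom{n-1}{r}\le(\ell/n)^r$. So the probability of a violation by a set of size $m$ is at most
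$$
(2e)^\ell\left(\frac\ell n\right)^{rm-\ell}\le\left[(2e)^r\left(\frac{rm}{n}\right)^{r-\lambda}\right]^m .
$$
The right side is at most $2^{-m}$, and tends to 0 for each fixed $m$. By dominated convergence, its sum over $1\le m\le\ep n$ tends to 0.
\end{proof}

From now on $qr>1$. Fix $\lambda\in(1/q,r)$, and let $\ep$ and $\Gamma_n$ be as in Theorem \ref{isoper}. The first lemma is the heart of the proof.

\begin{lemma}\label{survival}
There are $z\in(0,1)$ and $\kappa>0$, depending only on $q$ and $r$, such that for large $n$, on the event $\Gamma_n$,
$$
P_G(\hat\xi^A_t=\emptyset)\le z^{|A|}+te^{-\kappa n}\qquad\text{for all }A\subset V_n\text{ and }t\ge0 .
$$
\end{lemma}

\begin{proof}
Choose $g$ so that $\mu=q(\lambda-\lambda^{-g})>1$. Let $\Phi(A)=|B_g(A)|$, $L=(r+1)^g$ and $M=\lfloor\ep n/L\rfloor$. Choose $\beta>0$ so small that $1-e^{-u}\ge u/\mu$ for $0\le u\le\beta rL$, and let $z=e^{-\beta}$.

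Suppose first that $|A|\le M$. Then $|B_k(A)|\le(r+1)^k|A|\le\ep n$ for $k\le g$, so on $\Gamma_n$ we have $|B_{k+1}(A)|\ge\lambda|B_k(A)|$ for $k\le g$. Hence $\Phi(A)\ge\lambda^g|A|$ and $|B_{g+1}(A)|\ge\lambda\Phi(A)$. As $B_{g+1}(A)=A\cup B_g(A^*)$,
\begin{equation}\label{expand}
q\,\Phi(A^*)\ge q\left(\lambda\Phi(A)-|A|\right)\ge\mu\,\Phi(A).
\end{equation}
Assign each vertex of $B_g(A^*)$ to one $x\in A$ for which $B_g(\{x\}^*)$ contains it, by a rule that depends only on the graph and $A$. If $w_x$ vertices are assigned to $x$, then $w_x\le rL$ and $\sum_{x\in A}w_x=\Phi(A^*)$. When $\omega_0(x)=1$, all the vertices assigned to $x$ are in $B_g(\hat\xi^A_1)$. Therefore $\Phi(\hat\xi^A_1)\ge\sum_{x\in A}w_x\omega_0(x)$. Using the independence of the coins, the choice of $\beta$, and \eqref{expand},
$$
E_G\,z^{\Phi(\hat\xi^A_1)}\le\prod_{x\in A}\left(1-q(1-e^{-\beta w_x})\right)\le e^{-\beta q\Phi(A^*)/\mu}\le z^{\Phi(A)} .
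$$

If $|A|>M$, we apply this to a subset $A'\subset A$ of size $M$. By monotonicity, $E_G\,z^{\Phi(\hat\xi^A_1)}\le z^{\Phi(A')}\le z^M$. So for every $A$,
$$
E_G\,z^{\Phi(\hat\xi^A_1)}\le z^{\Phi(A)}+z^M .
$$
Iterating with the Markov property, and recalling that $\Phi(\emptyset)=0$, we get
$$
P_G(\hat\xi^A_t=\emptyset)\le E_G\,z^{\Phi(\hat\xi^A_t)}\le z^{\Phi(A)}+tz^M .
$$
Finally $\Phi(A)\ge|A|$, and $z^M\le e^{-\kappa n}$ with $\kappa=\beta\ep/(2L)$ once $n\ge L/\ep$.
\end{proof}

Lemma \ref{survival} gives no control on $z$ beyond $z<1$. To replace $z$ by $\theta$, we first run the dual for a fixed time $s$ from a random set, and compare it with the branching process.

\begin{lemma}\label{local}
Let $X_1,\dots,X_m$ be independent and uniform on $V_n$, independent of everything else, and let $A=\{X_1,\dots,X_m\}$. For $s\ge0$ and $N=1+r+\dots+r^s$,
$$
\bE\,z^{|\hat\xi^A_s|}\le\left(f_s(z)+\frac{N^2m}{n-r}\right)^m .
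$$
\end{lemma}

\begin{proof}
Reveal the balls $D_i=B_s(\{X_i\})$ in the order $i=1,\dots,m$. For each $i$, list $X_i$, then its $r$ inputs, then their inputs, and so on for $s$ generations. This list has $N$ entries. Call $i$ \emph{fresh} if the entries are distinct and none is in $D_1\cup\dots\cup D_{i-1}$.

As long as no entry of the $i$th list has repeated a vertex seen before, the next entry is either $X_i$ or an input $y_j(x)$ that has not yet been revealed. It is therefore conditionally uniform on a set of at least $n-r$ vertices, while fewer than $Nm$ vertices have been seen. So, given the first $i-1$ lists, the probability that $i$ is not fresh is at most $N^2m/(n-r)$.

Now condition on the graph and on $X_1,\dots,X_m$, and let $J$ be the number of fresh indices. If $i$ is fresh, then up to time $s$ the dual started from $X_i$ runs on an $r$-ary tree with vertex set $D_i$, and uses only the coins at these vertices. Its size at time $s$ thus has generating function $f_s$. The balls with fresh indices are disjoint, so these $J$ processes are independent and occupy disjoint subsets of $\hat\xi^A_s$. It follows that
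$$
\bE\,z^{|\hat\xi^A_s|}\le\bE\,f_s(z)^J=\bE\prod_{i=1}^m f_s(z)^{\mathbf 1\{i\text{ is fresh}\}} .
$$
The $i$th factor is determined by the first $i$ lists, and its conditional mean given the first $i-1$ lists is at most $f_s(z)+N^2m/(n-r)$. Conditioning successively gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{persist}]
Let $W_t=1-|\xi_t|/n$, and take $A$ as in Lemma \ref{local}. Given the graph and $\xi_t$, the probability that $A$ misses $\xi_t$ is $W_t^m$. By \eqref{duality}, and because $\emptyset$ is absorbing,
$$
\bE\left(W_t^m;\Gamma_n\right)=\bP\left(\hat\xi^A_t=\emptyset,\ \Gamma_n\right)\le\bP\left(\hat\xi^A_{s+t}=\emptyset,\ \Gamma_n\right).
$$
The Markov property at time $s$ and Lemma \ref{survival} bound the last probability by $\bE\,z^{|\hat\xi^A_s|}+te^{-\kappa n}$. So by Lemma \ref{local}, for large $n$ and all $s,t\ge0$ and $m\ge1$,
\begin{equation}\label{moments}
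\bE\left(W_t^m;\Gamma_n\right)\le\left(f_s(z)+\frac{N^2m}{n-r}\right)^m+te^{-\kappa n}.
\end{equation}

We may assume $\delta<\rho$. Put $a=\theta+\delta/2$ and $b=\theta+\delta$, so that $0<a<b<1$. Use \eqref{iterate} to fix $s$ with $f_s(z)<a$. Then fix $\gamma>0$ with
$$
f_s(z)+N^2\gamma<a\qquad\text{and}\qquad\gamma\log(1/a)<\kappa,
$$
and let $m=\lceil\gamma n\rceil$. For large $n$ the right side of \eqref{moments} is at most $(t+1)a^m$ for all $t$. With $C=(\gamma/3)\log(b/a)$, Markov's inequality gives
$$
\bP\left(W_t\ge b,\ \Gamma_n\right)\le(t+1)(a/b)^m\le(t+1)e^{-3Cn}.
$$
The event $W_t\ge b$ is the same as $|\xi_t|/n\le\rho-\delta$. Summing over $t\le e^{Cn}$,
$$
\bP\left(\min_{t\le\exp(Cn)}\frac{|\xi_t|}{n}\le\rho-\delta\right)\le\bP(\Gamma_n^c)+4e^{-Cn},
$$
which tends to 0 by Theorem \ref{isoper}.
\end{proof}

\section{Proof of Theorem \ref{twosided}}

Let $c=\kappa/2$. Take $m=2$ in \eqref{moments}, let $n\to\infty$, and then let $s\to\infty$. Since $\bP(\Gamma_n^c)\to0$, \eqref{iterate} gives
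$$
\limsup_{n\to\infty}\bE\,W_{t_n}^2\le\theta^2 .
$$
In the other direction, $|\hat\xi^U_1|\le r\sum_{x\in U}\omega_0(x)$ on any graph, so $E_G\,u^{|\hat\xi^U_1|}\ge f(u)^{|U|}$ for $u\in[0,1]$, with $0^0=1$. Iterating this and setting $u=0$ shows that $P_G(\hat\xi_t^{\{x\}}=\emptyset)\ge f_t(0)$ for every $x$. By \eqref{duality} and \eqref{iterate}, $\bE\,W_{t_n}\ge f_{t_n}(0)\to\theta$. Hence
$$
\bE\left(W_{t_n}-\theta\right)^2=\bE\,W_{t_n}^2-2\theta\,\bE\,W_{t_n}+\theta^2\to0,
$$
which is the assertion. \qed

\section*{References}

\mn
Chatterjee, S. (2013) The order-chaos phase transition for a general class of complex Boolean networks. arXiv:1310.4474

\mn
Chatterjee, S. and Durrett, R. (2011) Persistence of activity in threshold contact processes, an ``annealed approximation'' of random Boolean networks. {\it Random Structures and Algorithms}, 39, 228--246. Theorem numbers refer to arXiv:0911.5339.

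\mn
Derrida, B. and Pomeau, Y. (1986) Random networks of automata: a simple annealed approximation. {\it Europhysics Letters}, 1, 45--49

\mn
Gao, M., He, K., and Jiang, T. (2026) Tight variable-occurrence bounds and exponential separations for Moser--Tardos and WalkSAT on 3-CNF. arXiv:2611.09335

\mn
Griffeath, D. (1979) {\it Additive and Cancellative Interacting Particle Systems.} Lecture Notes in Mathematics, 724. Springer, Berlin

\mn
Hoory, S., Linial, N., and Wigderson, A. (2006) Expander graphs and their applications. {\it Bulletin of the American Mathematical Society}, 43, 439--561

\mn
Kauffman, S. A. (1969) Metabolic stability and epigenesis in randomly constructed genetic nets. {\it Journal of Theoretical Biology}, 22, 437--467

\mn
Lalley, S. and Su, W. (2017) Contact processes on random regular graphs. {\it Annals of Applied Probability}, 27, 2061--2097

\mn
Mountford, T. and Valesin, D. (2013) Supercriticality of an annealed approximation of Boolean networks. {\it Electronic Communications in Probability}, 18, no.~32, 1--12

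\mn
Mourrat, J.-C. and Valesin, D. (2016) Phase transition of the contact process on random regular graphs. {\it Electronic Journal of Probability}, 21. arXiv:1405.0865

\end{document}
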